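\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Teo}{Theorem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{{Y_\bullet}}
\newcommand{\NO}{{Newton--Okounkov }}
\newcommand{\ls}[1]{\lvert #1\rvert_{\Q}}

\begin{document}

\title{Local numerical equivalence from projections\\ of Newton--Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ro\'e says that two big divisors on a normal projective surface
have the same \NO bodies for all flags centered at a smooth point exactly when
they are numerically equivalent near that point. It also says that either the
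proper flags or the infinitesimal flags are enough to test this.

We give a short and elementary proof, which never computes a body or a slice
of one. It shows that the projections of the bodies to the first coordinate
axis already suffice: their left endpoints give the negative part of the
Zariski decomposition near the point, and their lengths give the numerical
class of the positive part.
\end{abstract}

\section{Introduction}

\paragraph{\NO bodies}
Building on a construction of A.~Okounkov \cite{Ok}, R.~Lazarsfeld and
M.~Musta\c{t}\u{a} \cite{LM} and K.~Kaveh and A.~Khovanskii \cite{KK} attached
a convex body to each big divisor and each flag of subvarieties. S.-Y.~Jow
\cite{Jow} showed that these bodies, taken together, determine the numerical
class of the divisor. A.~K\"uronya and V.~Lozovanu \cite{KL} related the bodies
of flags centered at a given point to positivity at that point, and J.~Ro\'e
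\cite{Roe} found exactly what such bodies determine on a surface. The purpose
of this note is to simplify the proof of his main theorem.

Throughout, $X$ is a normal projective surface over an algebraically closed
field of any characteristic, and $O\in X$ is a smooth point. For a
$\Q$-divisor $D$, we write $\ls{D}$ for the set of effective $\Q$-divisors that
are $\Q$-linearly equivalent to $D$.

\paragraph{Flags centered at a point}
An \emph{admissible flag with center $O$},
\[
\Y=\{X\overset{\pi}{\longleftarrow}\tilde X\supset E\supset\{p\}\},
\]
consists of a proper birational morphism $\pi$, an irreducible curve $E$, and a
point $p$ over $O$ at which both $\tilde X$ and $E$ are smooth. The flag is
\emph{infinitesimal} if $\pi(E)=O$, and \emph{proper} if $\pi(E)$ is a curve.
With $y$ a local equation of $E$ at $p$, its valuation $\nu_\Y=(\nu_1,\nu_2)$ is
\[
\nu_1(f)=\ord_E(f),\qquad
\nu_2(f)=\ord_p\bigl((f/y^{\nu_1(f)})|_E\bigr),\qquad f\in K(X)^*.
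\]
If $G$ is a $\Q$-divisor on $X$ and $f$ is a local equation at $O$ of an
integral multiple $mG$, we put $\nu_\Y(G)=\nu_\Y(f)/m$, and in particular
$\ord_E(G)=\ord_E(f)/m$. This is additive in $G$, and it is zero when the
support of $G$ misses $O$.

\begin{Def}
Let $D$ be a big Cartier divisor on $X$. Its \NO body with respect to $\Y$ is
\[
\Delta_\Y(D)=\overline{\{\nu_\Y(G)\mid G\in\ls{D}\}}\subset\R^2 .
\]
This set is compact and convex \cite{LM,KK}. Its projection to the first axis is
\[
I_E(D)=\Bigl[\,\inf_{G\in\ls{D}}\ord_E(G),\ \sup_{G\in\ls{D}}\ord_E(G)\Bigr],
\]
which we call the \emph{vanishing interval} of $D$ along $E$. The same formula
defines $I_C(D)$ for every irreducible curve $C\subset X$, singular or not.
\end{Def}

The endpoints are the familiar minimal and maximal asymptotic orders of
vanishing; see for instance \cite{Nak,BKMS}.

\paragraph{Local numerical equivalence}
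A big divisor has a unique \emph{Zariski decomposition} $D=P+N$ into
$\Q$-divisors \cite{Zar,Sak}. Here $P$ is nef and $N$ is effective, and the
components of $N$ are orthogonal to $P$ and have negative definite intersection
matrix. If $X$ is singular, $P$ and $N$ are Weil divisors, and pullbacks,
intersection numbers and numerical equivalence are taken in Mumford's sense, as
in \cite{Sak}. Let $N_O$ be the part of $N$ made of the components through $O$,
with their coefficients.

\begin{Def}[Ro\'e]
Two big divisors with Zariski decompositions $D=P+N$ and $D'=P'+N'$ are
\emph{numerically equivalent near $O$} if $P\equiv P'$ and $N_O=N'_O$.
\end{Def}

\paragraph{The main result}
The equivalence of the first four conditions below is \cite[Theorem~1]{Roe}.
We add the fifth, through which the proof passes.

\begin{Teo}\label{teo:main}
For big Cartier divisors $D,D'$ on a normal projective surface $X$ and a smooth
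point $O\in X$, the following conditions are equivalent.
\begin{enumerate}
\item\label{c:num} $D$ and $D'$ are numerically equivalent near $O$.
\item\label{c:all} $\Delta_\Y(D)=\Delta_\Y(D')$ for every admissible flag with
center $O$.
\item\label{c:inf} $\Delta_\Y(D)=\Delta_\Y(D')$ for every infinitesimal
admissible flag with center $O$.
\item\label{c:prop} $\Delta_\Y(D)=\Delta_\Y(D')$ for every proper admissible
flag with center $O$.
\item\label{c:int} $I_C(D)=I_C(D')$ for every irreducible curve $C\subset X$
through $O$.
\end{enumerate}
\end{Teo}

Since \eqref{c:all} contains \eqref{c:inf} and \eqref{c:prop}, three
implications are needed, and each takes one lemma in section~\ref{sec:proofs}:
\[
\eqref{c:num}\Rightarrow\eqref{c:all},\qquad
[\eqref{c:inf}\text{ or }\eqref{c:prop}]\Rightarrow\eqref{c:int},\qquad
\eqref{c:int}\Rightarrow\eqref{c:num}.
\]

The proof in \cite{Roe} recovers $P$ by identifying $P\cdot C$ with the length
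of a vertical slice of a body, as P.~Pokora \cite{Pok} also does for flags at
very general points. This relies on \cite[Theorem~6.4]{LM}, which computes the
body from the Zariski decompositions of all the divisors $D-tC$ and is itself
deduced from the theory of slices and restricted volumes. We use instead that
$P$ is a limit of ample classes, each of them a multiple $tC$ of an irreducible
curve through $O$. The length of $I_C(D')$ then shows that $tC$ also fits under
$P'$. Behind this is the classical view of the positive part as the largest nef
divisor under $D$, see \cite{Bau}.

Working with intervals also shortens the infinitesimal case. In \cite{Roe},
clusters of infinitely near points and Noether's formula are used to compare
two valuations of rank two after a number of blowups that depends on the
function being valued, and the passage from there to bodies is left to the
reader. Here the single inequality \eqref{eq:compare} replaces both steps.

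We keep three ideas from \cite{Roe}: passing to a resolution of $X$, blowing up
repeatedly along a branch of a curve, and reading $N_O$ from the left ends of
the bodies. The approximation of a curve by divisorial valuations is also a
basic feature of the valuative tree \cite{FJ}. Apart from resolution of
singularities and Zariski decomposition, our tools are Kodaira's lemma,
Bertini's theorem and the basic properties of ampleness. The companion result
\cite[Theorem~2]{Roe}, about flags lying on $X$ itself, is not treated here.

\paragraph{Higher dimension}
S.~R.~Choi, J.~Park and J.~Won \cite[Theorem~A]{CPW} extended the equivalence
of \eqref{c:num}--\eqref{c:prop} to smooth complex projective varieties of any
dimension. Their proof avoids clusters, but it too recovers $P$ from slices and
restricted volumes, by generalizing a result of Jow. They report that
H.~Blum and G.~Merz, and also \cite{BMMS}, obtained
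$\eqref{c:num}\Leftrightarrow\eqref{c:prop}$ in that setting by another method;
for these two works we rely on the account in \cite{CPW}.

\section{Proofs}\label{sec:proofs}

\paragraph{Reduction to a smooth surface}
Let $\rho:S\to X$ be a resolution which is an isomorphism over the smooth
locus. Then $\ls{\rho^*D}=\rho^*\ls{D}$ by normality. A flag over $S$ with
center $O$ is also a flag over $X$. Conversely, a flag on $\tilde X\to X$ with
center $O$ lifts to the main component of $\tilde X\times_XS$, with the same
valuation and the same type. So conditions \eqref{c:all}--\eqref{c:int} are
unchanged by pulling back to $S$. The same holds for \eqref{c:num}: the Zariski
decomposition of $\rho^*D$ is $\rho^*P+\rho^*N$ (see \cite[2.3]{Pro}), the
exceptional curves miss $O$, and $P\equiv P'$ is equivalent to
$\rho^*P\equiv\rho^*P'$ by the projection formula.

From now on $X$ is smooth, $D=P+N$ and $D'=P'+N'$ are the Zariski
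decompositions, and $\eps$ is a rational number in $(0,1)$. We need three
standard facts, whose proofs we recall.

\begin{Lem}\label{lem:standard}\leavevmode
\begin{enumerate}
\item[(a)] $\ls{D}=\ls{P}+N$.
\item[(b)] There is an effective $\Q$-divisor $F$ such that $P-F$ and all the
$P-\eps F$ are ample.
\item[(c)] If $A$ is an ample $\Q$-divisor, then $\ls{A}$ has a member that
misses $O$, and a member $tC$ with $C$ an irreducible curve through $O$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $G\in\ls{D}$, write $G-N=U-V$ with $U,V$ effective and without common
components. Then $V\le N$, so $0=P\cdot V=U\cdot V-V^2\ge -V^2$. Negative
definiteness gives $V=0$, that is, $G-N\in\ls{P}$. The other inclusion is clear.

(b) By (a), $P$ is big, so Kodaira's lemma \cite[2.2.7]{Laz} gives $F\ge0$ with
$P-F$ ample. Then $P-\eps F=(1-\eps)P+\eps(P-F)$ is nef plus ample, hence ample.

(c) The first member exists because a multiple of $A$ is base point free. For
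the second, let $b$ be the blowup of $O$, with exceptional curve $E$. For small
rational $\delta>0$, some multiple $m(b^*A-\delta E)$ is very ample, and by
Bertini's theorem it is linearly equivalent to an irreducible curve $\Gamma$
\cite[II.7.10, II.8.18]{Har}. As $\Gamma\cdot E=m\delta>0$, the image
$C=b(\Gamma)$ is a curve through $O$, and $\frac1mC\in\ls{A}$.
\end{proof}

\paragraph{Local numerical equivalence gives equal bodies}
For $\eqref{c:num}\Rightarrow\eqref{c:all}$ we use the usual perturbation by a
small ample divisor, as in the proof of numerical invariance
\cite[Proposition~4.1]{LM}.

\begin{Lem}\label{lem:bodies}
If $P\equiv P'$ and $N_O=N'_O$, then $\Delta_\Y(D)=\Delta_\Y(D')$ for every
admissible flag $\Y$ with center $O$.
\end{Lem}

\begin{proof}
Let $G\in\ls{D}$. By lemma~\ref{lem:standard}, $G=M+N$ with $M\in\ls{P}$.
The divisor $P'-(1-\eps)P-\eps F\equiv\eps(P-F)$ is ample, so it is
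$\Q$-linearly equivalent to some $H_\eps\ge 0$ missing $O$. Then
\[
G_\eps=(1-\eps)M+\eps F+H_\eps+N'\in\ls{D'} .
\]
We have $\nu_\Y(H_\eps)=0$ and $\nu_\Y(N')=\nu_\Y(N)$, because $H_\eps$ and
$N'-N$ miss $O$. Hence $\nu_\Y(G_\eps)\to\nu_\Y(G)$ as $\eps\to0$. This proves
$\Delta_\Y(D)\subset\Delta_\Y(D')$, and symmetry gives equality.
\end{proof}

\paragraph{Either kind of body determines the vanishing intervals}
The next lemma proves both $\eqref{c:prop}\Rightarrow\eqref{c:int}$ and
$\eqref{c:inf}\Rightarrow\eqref{c:int}$, since equal bodies have equal
projections.

\begin{Lem}\label{lem:limit}
Let $C\subset X$ be an irreducible curve through $O$. There are a proper flag
$\{X_0\supset C_0\supset\{p_0\}\}$ and infinitesimal flags
$\{X_k\supset E_k\supset\{p_k\}\}$, $k\ge1$, all admissible with center $O$,
such that every big divisor $D$ satisfies
\[
I_C(D)=I_{C_0}(D)=\lim_{k\to\infty}\tfrac1k\,I_{E_k}(D),
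\]
where the limit is taken endpoint by endpoint.
\end{Lem}

\begin{proof}
Blow up points over $O$ until the strict transform $C_0\subset X_0$ of $C$ is
smooth at some point $p_0$ over $O$. This gives a proper flag $\Y$, whose
valuation $(\nu_1,\nu_2)$ has $\nu_1=\ord_C$. The first equality follows.

For $k\ge1$, let $X_k$ be the blowup of $X_{k-1}$ at $p_{k-1}$, and let $p_k$ be
the point where its exceptional curve $E_k$ meets the strict transform $C_k$ of
$C$. Choose local parameters $x,y$ at $p_0$ such that $y$ is an equation of
$C_0$. By induction, $x$ and $y/x^k$ are local parameters at $p_k$, and they are
equations of $E_k$ and $C_k$ respectively. In particular $\ord_{E_k}(y)=k$.

Write a nonzero $f\in\mathcal O_{X,O}$ as $f=y^{\nu_1(f)}g$, with $g$ regular at
$p_0$. Then $\ord_{E_k}(f)=k\nu_1(f)+e$, where $e=\ord_{E_k}(g)\ge0$. Since
$x^e$ divides $g$ at $p_k$, restriction to $C_k\cong C_0$ gives
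$e\le\ord_{p_0}(g|_{C_0})=\nu_2(f)$. Thus every effective $\Q$-divisor $G$ on
$X$ satisfies
\begin{equation}\label{eq:compare}
0\ \le\ \tfrac1k\ord_{E_k}(G)-\ord_C(G)\ \le\ \tfrac1k\,\nu_2(G).
\end{equation}
As $\Delta_\Y(D)$ is compact, $\nu_2$ is bounded on $\ls{D}$. So
$\frac1k\ord_{E_k}$ tends to $\ord_C$ uniformly on $\ls{D}$, and the infima and
suprema converge as well.
\end{proof}

\paragraph{Equal vanishing intervals give local numerical equivalence}
It remains to prove $\eqref{c:int}\Rightarrow\eqref{c:num}$.

\begin{Lem}\label{lem:recover}
If $I_C(D)=I_C(D')$ for every irreducible curve $C$ through $O$, then
$N_O=N'_O$ and $P\equiv P'$.
\end{Lem}

\begin{proof}
For such a curve $C$, let $\mu_C(P)$ be the supremum of $\ord_C$ on $\ls{P}$.
The infimum is $0$: if $H\in\ls{P-\eps F}$ misses $O$, then $H+\eps F\in\ls{P}$
has order $\eps\ord_C(F)$ along $C$. By lemma~\ref{lem:standard}(a), therefore,
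\[
I_C(D)=\ord_C(N)+[\,0,\mu_C(P)\,],
\]
and likewise for $D'$. Comparing left endpoints gives $N_O=N'_O$. Comparing
lengths gives $\mu_C(P)=\mu_C(P')$ for every $C$ through $O$.

Now fix $\eps$, and use lemma~\ref{lem:standard}(c) to choose an irreducible
curve $C$ through $O$ with $tC\in\ls{P-\eps F}$. Then $tC+\eps F\in\ls{P}$, so
$t\le\mu_C(P)=\mu_C(P')$. Let $L$ be any ample divisor. Every $M'\in\ls{P'}$
satisfies $\ord_C(M')\,(C\cdot L)\le M'\cdot L=P'\cdot L$, and hence
\[
(P-\eps F)\cdot L=t\,(C\cdot L)\le\mu_C(P')\,(C\cdot L)\le P'\cdot L .
\]
Letting $\eps\to0$ we get $P\cdot L\le P'\cdot L$, and by symmetry
$P\cdot L=P'\cdot L$. Every divisor is a difference of ample divisors, so
$P\equiv P'$.
\end{proof}

Lemmas \ref{lem:bodies}, \ref{lem:limit} and \ref{lem:recover} together prove
theorem~\ref{teo:main}.

\end{document}
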